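\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}{Fact}
\DeclareMathOperator{\ch}{ch}
\newcommand{\sP}{\mathcal{P}}

\title{The sharp bound on medium edges in $4$-edge-colourings of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge of a properly edge-coloured cubic graph is medium if exactly three colours appear on the edges adjacent to it. Pirot, Sereni and \v{S}krekovski showed that four colours can be assigned to the edges of any $n$-vertex bridgeless cubic graph so that at most $4n/5$ edges are medium. We lower this bound to $n/2$ for all connected bridgeless cubic graphs with $n\ge16$, and show that $n/2$ is attained for every multiple $n\ge20$ of~$10$. The proof starts from an extremal partial $3$-edge-colouring and combines Kempe changes with a discharging procedure.
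\end{abstract}

\maketitle

\section{Introduction}

All our edge-colourings are proper, and graphs may have parallel edges but no loops. An edge of an edge-coloured cubic graph is \emph{poor}, \emph{medium} or \emph{rich} according as the edges adjacent to it carry two, three or four colours. Jaeger's Petersen colouring conjecture~\cite{Jae} predicted that five colours suffice to avoid medium edges in every bridgeless cubic graph. It was refuted in 2026~\cite{Put,GJ}.

What remains is to determine how many medium edges are unavoidable. With five colours no sublinear bound holds, since Mattiolo, Mazzuoccolo and Mkrtchyan~\cite{MMM} showed that such a bound would imply the conjecture. In the other direction, a theorem of Jin and Kang~\cite{JK}, together with one of Kaiser, Kr\'al' and Norine~\cite{KKN}, provides a $5$-edge-colouring in which at most $8/35$ of the edges are medium.

\subsection{Four colours}
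Pirot, Sereni and \v{S}krekovski~\cite{PSS} proved that every connected bridgeless cubic graph on $n$ vertices has a $4$-edge-colouring with at most $4n/5$ medium edges. The only extremal graph is the Petersen graph~$\sP$, which needs $8$ medium edges. For the other graphs they announced the bound $(4/5-\varepsilon)n$, with an unspecified $\varepsilon>0$.

A better constant follows from work of Steffen~\cite{St04}: for $n\ge16$, one of the four colours need only be used on $n/8$ edges. Each of these creates at most five medium edges, which gives $5n/8$. We determine the right constant.

\begin{theorem}\label{main}
Every connected bridgeless cubic graph on $n$ vertices has a $4$-edge-colouring with at most $\max\{8,n/2\}$ medium edges. For every positive multiple $n$ of $10$, there is such a graph for which this bound is attained.
\end{theorem}

Thus, from $16$ vertices on, the proportion of medium edges drops from $8/15$ to the optimal value $1/3$.

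We borrow from~\cite{PSS} the reduction of parallel edges and triangles, and the saving obtained from an edge between two odd cycles. In place of a $2$-factor, we use the disjoint odd cycles attached to a largest $3$-edge-colourable subgraph, which were studied by Steffen~\cite{St98} and by Fouquet and Vanherpe~\cite{FV}. As in work on oddness~\cite{CL}, large subgraphs of $\sP$ need a separate treatment.

Each of our odd cycles costs five medium edges, so we would like to find ten vertices for it. A discharging argument does so, up to two error terms. The first is paid for by pairing adjacent cycles. The second counts the tree components of an auxiliary subgraph, and is paid for by permuting the four colours on these trees.

\section{Proof of Theorem~\ref{main}}

We use the colours $0,1,2,3$. The \emph{label} of a vertex is the colour missing at it, so an edge is medium exactly when its ends have different labels. Every medium edge is therefore incident with an end of an edge coloured~$0$, and each edge coloured $0$ accounts for at most five medium edges. If an edge joins equally labelled ends of two edges coloured~$0$, then it is poor and was counted twice, so these two edges account for at most eight.

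\subsection{The lower bound}\label{lower}
We recall two properties of $\sP$. Deleting a vertex leaves a graph that is not $3$-edge-colourable. Moreover, every edge-cut of size at most $4$ cuts off one vertex or two adjacent vertices.

Let $Y=\sP-uv$, where $uv$ is an edge. We claim that every copy of $Y$ in a $4$-edge-coloured cubic graph contains five medium edges. Suppose not, and partition $V(Y)$ according to the labels. If only two labels $p$ and $q$ occur, then recolouring with $q$ the edges coloured $p$ yields a $3$-edge-colouring of~$Y$. So there are at least three classes, and the sizes of their boundaries in $Y$ sum to at most~$8$. Every class other than $\{u\}$ and $\{v\}$ has a boundary of size at least~$3$. Up to symmetry, the classes are thus $\{u\}$, $\{x\}$ and a class of size $8$, for some vertex~$x$. The label of the large class appears on no edge of $Y-u=\sP-u$, a contradiction.

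Joining $k\ge2$ copies of $Y$ in a ring gives a connected bridgeless cubic graph on $10k$ vertices that needs $5k$ medium edges. For $n=10$ we take~$\sP$.

\subsection{Reductions}
Let $G$ be a counterexample to the upper bound with $n$ minimum. Clearly $n>2$. If $G$ has two parallel edges, replace them and the two adjacent edges by one edge $u_1u_2$. A colouring of the smaller graph extends with both deleted vertices labelled like~$u_1$. If $G$ has a triangle, contract it. A colouring of the smaller graph extends with the three vertices labelled like the contracted one. Neither extension adds a medium edge, so $G$ is simple and triangle-free.

Suppose that $n\le18$. A $2$-factor of $G$ then has exactly two odd cycles. Each of them, together with its neighbours along the complementary perfect matching, covers at least $5+5$ or $7+3$ vertices. Hence a matching edge $xy$ joins the two cycles. Colour the matching with~$3$, one cycle edge at each of $x$ and $y$ with~$0$, and the rest with $1$ and $2$ so that $x$ and $y$ have the same label. At most eight edges are medium. Thus $n\ge20$.

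Suppose that $v_1v_2v_3v_4$ is a cycle, and let $u_i$ be the third neighbour of $v_i$. Delete the cycle, and add either $u_1u_2,u_3u_4$ or $u_2u_3,u_4u_1$. We check that one of the two graphs is connected and bridgeless. No $2$-edge-cut of $G$ consists of adjacent edges. So if both graphs fail, then each pair of opposite edges of the $4$-cycle forms a cut with at most one edge off the $4$-cycle. These two cuts split $V(G)$ into four parts, each containing one~$v_i$, and each part is left by an edge off the $4$-cycle. This forces two such edges into the same cut, which is impossible.

So assume that the first graph is connected and bridgeless, and colour it with at most $n/2-2$ medium edges. Let $x$ and $y$ be the colours of $u_1u_2$ and $u_3u_4$. Use $x$ on $u_1v_1,u_2v_2$ and $y$ on $u_3v_3,u_4v_4$. For any $m\notin\{x,y\}$, the $4$-cycle can be coloured so that all its vertices have label~$m$. Taking for $m$ the label of $u_1$ or of $u_3$ adds at most two medium edges. This is possible unless $u_1$ has label $y$ and $u_3$ has label~$x$. In that case we alternate the other two colours on the $4$-cycle, which adds two medium edges. Consequently, $G$ has girth at least~$5$.

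\subsection{Defect cycles}
Colour as many edges of $G$ as possible with $1,2,3$, and let $r$ be the number of uncoloured edges. Suppose that $xy$ is uncoloured, $a$ is missing at $x$ and $b$ is missing at~$y$. Then $a\ne b$, and the path coloured $a,b$ that starts at $x$ ends at~$y$, as otherwise a Kempe change would let us colour $xy$. It follows that uncoloured edges are pairwise non-adjacent.

The path and $xy$ form an odd cycle, called a \emph{defect cycle}, along which the uncoloured edge can be slid. Defect cycles are vertex-disjoint. Indeed, if two of them met, we could slide the uncoloured edge of the first until it touches the second, and then slide that of the second until the two are adjacent. Hence all other edges incident with a defect cycle have the third colour, which is the \emph{type} of the cycle. We may recolour a defect cycle at will with its two colours, leaving any one edge uncoloured.

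Let $Z=z_0\dots z_{\ell-1}$ be a defect cycle, with indices modulo~$\ell$. We write $c$ for the type of the cycle under consideration, and $a,b$ for the other two colours in either order. Let $z_iz_i'$ be the edge coloured $c$ at~$z_i$. The \emph{$a$-segment} at $z_i$ is the path coloured $c,a,c,\dots$ that starts with $z_iz_i'$ and stops on reaching a defect cycle. It is \emph{closed} if it ends on~$Z$, and \emph{open} otherwise. A closed segment has an even number of interior vertices. Chords are closed segments for both colours.

Let $\sigma$ be an open $a$-segment at~$z_i$, ending on~$D$. To \emph{switch} $\sigma$, recolour $Z$ and $D$ so that $\sigma$ is a maximal path coloured $a,c$, and exchange $a$ and $c$ on it. This replaces $Z$ and $D$ by two new defect cycles $Z^\sigma$ and $D^\sigma$, and keeps all the others. The cycle $Z^\sigma$ has type $a$ and contains the path $z'_{i-1}z_{i-1}z_iz_{i+1}z'_{i+1}$. The edges of $Z-z_i$ now coloured $b$ are those of
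\[N_i=\{z_{i+2}z_{i+3},\ z_{i+4}z_{i+5},\ \dots,\ z_{i-3}z_{i-2}\}.\]

Accordingly, the \emph{$b$-walk of $z_i$} from $z_{i+1}$ (or from $z_{i-1}$) alternately follows $b$-segments of the original colouring and edges of~$N_i$, for as long as possible. The $a$-walk and the $b$-walk coincide up to the first vertex that is not the end of a chord. We shall use two further observations.
\begin{itemize}
\item[(W1)] The cycle $Z^\sigma$ follows the $b$-walks of $z_i$ until they meet $\sigma$ or~$D$. In particular, if $z_i'\in D$ then every walk of $z_i$ ends on $D$ or at $z_{i\pm1}$.
\item[(W2)] If the $b$-walk of $z_0$ from $z_1$ avoids $z_2$, then the $b$-walk of $z_2$ from $z_1$ follows it to its end, and continues through $z_0$ if that end is~$z_{-1}$.
\end{itemize}

A \emph{fragment} is a subgraph of $G$ isomorphic to $\sP$ minus a vertex. It is induced, by the girth condition, and one edge leaves it at each of its three vertices of degree~$2$, its \emph{terminals}. Its odd cycles have length $5$ or~$9$. Each of its $5$-cycles contains exactly one terminal, the \emph{tip}. The four vertices off such a cycle form a path between the other two terminals, the \emph{spine}, and each has a neighbour on the cycle.
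\begin{itemize}
\item[(F)] Let $x,y\in\{1,2,3\}$. Colour the edge leaving a fragment at a terminal $u$ with~$y$, and the other two leaving edges with~$x$. This extends to all edges of the fragment but one, which lies on an odd cycle of type $y$ through $u$ inside the fragment.
\end{itemize}
Indeed, use a $5$-cycle with tip $u$ if $x\ne y$, and a $9$-cycle if $x=y$.

Every fragment contains a defect cycle, since otherwise all uncoloured edges could be slid out of it. If another defect cycle meets the fragment, then the first has length $5$ and the second runs through its spine. A defect cycle is \emph{inner} if it lies in a fragment, \emph{plain} if it meets no fragment, and \emph{crossing} otherwise. A $5$-cycle through a spine is inner, so crossing cycles have length at least~$7$. Inner cycles and plain $5$-cycles are called \emph{seeds}, and all other defect cycles are \emph{long}.

Among the colourings with $r$ uncoloured edges we take an \emph{optimal} one, meaning that, in order of priority,
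\begin{itemize}
\item[(O1)] the number of crossing cycles is maximum;
\item[(O2)] the number of plain $5$-cycles is minimum;
\item[(O3)] the total length of the plain and crossing cycles is maximum; and
\item[(O4)] their total number of chords is minimum.
\end{itemize}
For each inner cycle $C$ we fix a fragment $X_C$ containing it.

\begin{fact}\label{frag}
An inner cycle lies in every fragment that it meets. The fragments $X_C$ are pairwise disjoint.
\end{fact}
\begin{proof}
Suppose that an inner cycle $D$ runs through the spine of a fragment $X$ with defect cycle~$C$. Four edges join $D$ to~$C$, so $D$ does not span a fragment. Thus $D$ consists of the spine and a vertex~$w$, which is not adjacent to the tip because $n>10$. Switch an edge between $C$ and~$D$. One new cycle lies in~$X$. The other runs through a spine of $X$ and is inner by~(O1), so it too consists of a spine and~$w$. But its type differs from that of~$D$, whereas the third edge at $w$ has kept its colour, a contradiction.

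Hence a common vertex of $X_C$ and $X_{C'}$ lies on both spines. It is not interior to either spine, since it has neighbours on both $C$ and~$C'$. Its third neighbour is then interior to both spines, a contradiction.
\end{proof}

\begin{fact}\label{ext}
Let $\sigma$ be an open segment from a plain cycle $Z$ to a seed~$D$.
\begin{enumerate}
\item $Z^\sigma$ is plain, and $D^\sigma$ is plain or inner according as $D$ is.
\item If $D$ is plain and $|D^\sigma|>5$, then $|Z^\sigma|=5<|Z|$.
\item $|Z^\sigma|\le|Z|$, and in case of equality $Z^\sigma$ has at least as many chords as~$Z$.
\end{enumerate}
\end{fact}
\begin{proof}
A cycle sharing a vertex with a plain cycle is not inner. If $D$ is inner, then $X_D$ must still contain a defect cycle, which can only be~$D^\sigma$. So (1) follows from~(O1). Then (2) follows from~(O2), and (3) from (2) and (O2)--(O4).
\end{proof}

When a plain $5$-cycle is written $v_0\dots v_4$, we set $w_i=v_i'$. The only possible edges among the $w_i$ are those of the cycle $w_0w_2w_4w_1w_3$. No three consecutive ones are present, as they would complete a fragment.

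\begin{fact}\label{cons}
In any colouring with $r$ uncoloured edges satisfying \textup{(O1)} and \textup{(O2)}, let $D=v_0\dots v_4$ and $Z$ be distinct plain cycles. No edge of $Z$ joins two of the~$w_i$. If $w_i\in Z$, then one of the two switches of $v_iw_i$ turns $Z$ into a $5$-cycle.
\end{fact}
\begin{proof}
Let $w_i\in Z$. If neither switch turns $Z$ into a $5$-cycle, then both turn $D$ into a $5$-cycle, by Fact~\ref{ext}(2), which used only (O1) and~(O2). Then $w_{i-1}w_{i+1}$ is an edge that gets different colours in the two switches, so it belongs to~$Z$. It thus suffices to prove the first assertion.

Suppose that $w_0w_2\in E(Z)$. If a switch of $v_0w_0$ turns $Z$ into a $5$-cycle, then this cycle contains $w_2v_2v_3w_3$, so $w_3w_0\in E(Z)$. Hence $Z$ contains $w_3w_0$ or $w_4w_1$. By symmetry, it contains $w_2w_4$ or $w_1w_3$. So $Z$ contains three of the five possible edges. These are not consecutive, so up to symmetry they are $w_0w_2$, $w_2w_4$ and $w_1w_3$. As just shown, $w_0w_2$ forces a fourth one, a contradiction.
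\end{proof}

\begin{fact}\label{avoid}
If $\sigma$ is an open segment from a plain cycle $Z$ to a seed $D$, then $Z^\sigma$ is disjoint from~$D$. In particular, if $Z=v_0\dots v_4$ and $\sigma$ is the $a$-segment at~$v_i$, then $w_{i-1}w_{i+1}$ is an edge coloured~$b$.
\end{fact}
\begin{proof}
The second assertion follows from the first and Fact~\ref{ext}(3). By Fact~\ref{ext}(1), we may assume that $D=v_0\dots v_4$ is plain. Let $\sigma$ join $z_0$ to~$v_0$, and suppose that $Z^\sigma$ meets~$D$. As $D^\sigma$ contains $v_4v_0v_1$, the cycle $Z^\sigma$ contains $v_2v_3$. If $|Z^\sigma|>5$, then $|D^\sigma|=5$, so the new colouring satisfies (O1) and (O2) and contradicts Fact~\ref{cons}.

Thus $|Z^\sigma|=5$, and $z_1',z_{-1}'\in D$. Applying Fact~\ref{cons} to the edges $z_1z_1'$ and $z_{-1}z_{-1}'$ shows that $z_0'$ is adjacent to $z_2'$ and to $z_{-2}'$. It also shows that $z_0'\notin D$, so $z_0'$ is on no defect cycle. The two edges $z_0'z'_{\pm2}$ are therefore coloured $a$ and~$b$. Hence $\sigma$ is closed, a contradiction.
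\end{proof}

For each inner $9$-cycle $C$, choose a $5$-cycle in~$X_C$. Now every seed has an associated $5$-cycle, and every $X_C$ has a tip and a spine. Let $R$ be the spanning subgraph of $G$ obtained by deleting the edges of these $5$-cycles. If possible, we choose the optimal colouring, the fragments and the $5$-cycles so that $R$ is not a forest. Long cycles are subgraphs of~$R$. Hence a segment that starts in a tree component of $R$ stays in it and ends on a seed.

\begin{fact}\label{tree}
Let a plain $5$-cycle $C$ meet a tree component $T$ of~$R$. The notation can be chosen so that $w_1w_4$ is an edge coloured~$b$, $w_2w_4$ is an edge coloured~$a$, a $b$-segment joins $v_0$ to~$v_2$, and an $a$-segment joins $v_1$ to~$v_3$. In particular, $V(C)\subseteq V(T)$.
\end{fact}
\begin{proof}
If all segments at the vertices of $C$ in $T$ were closed, their interiors would form a subgraph of $T$ with minimum degree at least~$2$. So let the $a$-segment at $v_0$ be open. We apply Fact~\ref{avoid} repeatedly.

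First, $w_1w_4$ is an edge coloured~$b$. So the $b$-segment at $v_0$ is closed, and by symmetry it ends at~$v_2$. The $b$-segment at $v_3$ is then open, so if $v_3\in T$ then $w_2w_4$ is an edge coloured~$a$. The $a$-segment at $v_2$ is closed, since $w_1w_3$ is not an edge coloured~$b$. By the preceding remark it does not end at~$v_3$, so $v_1,v_4\in T$. Likewise, the $a$-segment at $v_4$ is closed and does not end at~$v_3$. Hence an $a$-segment joins $v_2$ to~$v_4$. If the $a$-segment at $v_1$ is closed, then it ends at $v_3$ and we are done.

Otherwise, exchange $a$ and $c$ on the open $a$-segments at $v_0$ and~$v_1$. Colour $v_4v_0$, $v_0v_1$, $v_1v_2$, $v_2v_3$ with $b,c,b,a$, leaving $v_3v_4$ uncoloured. If the two segments end on different seeds, treat these as in a switch. If they end on the same plain seed, then the previous paragraph, applied to that seed, shows that their ends are consecutive on it. We then recolour it as we did~$C$. If they end on the same inner seed~$D$, then all three edges leaving $X_D$ have colours in $\{a,c\}$, and we use~(F).

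In each case $r$ edges are uncoloured, inner cycles are replaced by inner cycles, and $C$ is replaced by a longer cycle. This contradicts (O1) or~(O2).
\end{proof}

\subsection{Discharging}
Delete from $G$ the vertices of all seeds, and then repeatedly delete vertices of degree at most~$1$. The remaining graph $K$ is a subgraph of $R$ that contains all long cycles. A segment that leaves $K$ never returns to it, and ends on a seed.

Give a charge of $1$ to each vertex of degree $3$ in~$K$, and apply two rules.

\medskip\noindent\textbf{(R0)} A vertex on a long cycle sends its charge to this cycle.

\smallskip\noindent\textbf{(R1)} Any other vertex splits its charge equally among the long cycles adjacent to it, if any.

\medskip
Let $\ch(Z)$ be the charge received by a long cycle~$Z$. A vertex $z$ of $Z$ is \emph{dead} if $z'\notin K$, a \emph{chord end} if $z'\in Z$, and a \emph{contact} if $z'$ is on another long cycle. In the remaining case, $z$ is \emph{$a$-blocked} if the edge coloured $a$ at $z'$ leads out of $K$ or to a long cycle, and $z$ is \emph{private} if it is neither $a$-blocked nor $b$-blocked. Dead vertices count as both $a$-blocked and $b$-blocked.

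The $a$-segment at an $a$-blocked vertex is open, so a vertex whose two segments are closed is a chord end or is private. If $Z$ has length~$\ell$, with $d$ dead and $p$ private vertices, then
\[\ch(Z)\ge \ell-d+p.\]

\begin{fact}\label{walk}
Let $Z$ be long and plain.
\begin{enumerate}
\item If $z_i$ is $a$-blocked, with $a$-segment~$\sigma$, then its $b$-walk joins $z_{i+1}$ to $z_{i-1}$ and forms $Z^\sigma$ with $z_{i-1}z_iz_{i+1}$.
\item On $Z$, a neighbour of a dead vertex is a chord end or is private. A neighbour of a contact with $D$ is a chord end, is private, or is a contact with~$D$.
\item If $z_0$ is dead and $z_2$ is on no walk of~$z_0$, then $z_2$ is a chord end or is private.
\item Two dead vertices are at distance at least $3$ on~$Z$, and so are two contacts with different cycles.
\end{enumerate}
\end{fact}
\begin{proof}
(1) Let $\sigma$ end on~$D$. It suffices to show that $Z^\sigma$ contains no vertex of $D$ and no edge of~$\sigma$. It does not contain $z_iz_i'$. If $\sigma$ leaves~$K$, then $Z^\sigma$ avoids all seeds by Fact~\ref{avoid}, so it lies in $K$ and we are done. Otherwise $\sigma=z_iz_i'u$, and $D$ has type~$a$. Then $Z^\sigma$ avoids $u\in D^\sigma$, and it cannot enter $D$ elsewhere because it uses no edge coloured~$a$.

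Statement (2) follows from (1) and~(W1). In~(3), both walks of $z_2$ from $z_1$ pass through $z_0$ by~(W2), and hence end on seeds. By (1) and~(W1), $z_2$ is neither blocked nor a contact. Statement (4) for dead vertices follows. Finally, let $z_0$ and $z_2$ be contacts, with $z_0'\in D$. By (W1) and~(W2), the walks of $z_2$ from $z_1$ end on~$D$, so $z_2'\in D$.
\end{proof}

\begin{fact}\label{plain}
Let $Z$ be long and plain. If $Z$ has no contact, then $\ch(Z)\ge10$. In any case $\ch(Z)\ge9$, unless $Z$ is a $7$-cycle with $q\in\{6,7\}$ contacts, all with the same cycle, in which case $\ch(Z)\ge14-q$.
\end{fact}
\begin{proof}
We use Fact~\ref{walk} throughout, and let $h$ be the number of chords. Call a blocked vertex \emph{chordal} if all segments of its walk are chords. By~(W2), chordal vertices are at distance at least $3$ on~$Z$. If a dead vertex is not chordal, then $p\ge2$: the first vertices that are not chord ends, from either end of its walks, are private. Since $d\le\ell/3$, we may assume that $\ell\le13$.

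\smallskip\noindent\emph{Length $13$.}
We may assume that there are four dead vertices, all chordal. Their eight neighbours are chord ends, so by parity the last vertex is not. It is at distance $2$ from a dead vertex, and hence private.

\smallskip\noindent\emph{Length $11$.}
We may assume that $d\in\{2,3\}$ and that all dead vertices are chordal. We first show that four chords and three chordal vertices cannot coexist. In that situation, for each chordal $z_i$, the chord at $z_{i\pm1}$ leads to an edge of $N_i$ that joins two chord ends. Up to symmetry, there are two cases.
\begin{itemize}
\item The chordal vertices are $z_0,z_3,z_7$. The chord at $z_6$ ends in $\{z_4,z_5,z_9,z_{10}\}$, hence at $z_{10}$ by the girth condition. But the chord at $z_{10}$ ends in $\{z_4,z_5,z_8,z_9\}$.
\item They are $z_0,z_3,z_6$. The chord at $z_{10}$ ends in $\{z_4,z_5\}$, and that at $z_5$ ends in $\{z_1,z_2,z_8,z_9\}$. So $z_4z_{10}$ is a chord, and by symmetry so is $z_2z_7$. This forces the chord $z_1z_8$ and creates a $4$-cycle.
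\end{itemize}
If $d=3$, then it follows that the only chord ends are the six neighbours of the dead vertices. The two remaining vertices are at distance $2$ from dead vertices, and hence private.

If $d=2$, then $\ch(Z)\ge9$, so suppose that $Z$ has no contact and no private vertex. The walk of one dead vertex contains an edge of $Z$ joining two chord ends, which cannot both be neighbours of the other dead vertex. So $h\ge3$. If $h=4$, then the last vertex is blocked and necessarily chordal, which we have excluded. So $h=3$, and there are three further blocked vertices $x,y,z$, at most one of them chordal. Say that $x$ and $y$ are not chordal and $x$ is $a$-blocked. The $b$-walk of $x$ contains a segment from $y$ to~$z$. Hence $y$ is $a$-blocked, and its $b$-walk contains a segment from $x$ to~$z$. This is a contradiction.

\smallskip\noindent\emph{Length $9$.}
Chords join vertices at distance~$4$, and three chords would form a fragment. If $h=2$, then up to symmetry the chords are
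\[\text{(I)}\quad z_1z_5,\ z_4z_8\qquad\text{or}\qquad\text{(II)}\quad z_0z_4,\ z_2z_6.\]
A chordal vertex needs two chords, and can only be $z_0$ in~(I).

Let $d=0$, and suppose that there is no contact and no private vertex. Let $B$ be the set of vertices that are not chord ends; they are all blocked. Each member of $B$ is the first vertex of $B$ on a walk of another member. This is clear if it has a neighbour in~$B$. In~(I), $z_0$ is reached from~$z_2$. In~(II), $z_3$ and $z_5$ are reached from~$z_1$, and $z_1$ from~$z_3$. So each vertex of $B$ has exactly one closed segment. These segments pair up the vertices of~$B$, although $|B|$ is odd, a contradiction.

Let $d\ge1$ and $h\le1$. We need $p\ge d+1$. This holds if $d=1$, as no vertex is chordal. If $d\ge2$, the neighbours of the dead vertices suffice, unless $d=2$ and a chord joins a neighbour of one dead vertex to a neighbour of the other. In that case, the vertex that follows this chord on the walks of the first dead vertex is a third private vertex.

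Let $d\ge1$ and $h=2$. Suppose that a dead vertex $z$ is not chordal. In both (I) and~(II), one of its neighbours is a chord end. The two cycles $Z^\sigma$ obtained at $z$ have length at most $9$ by Fact~\ref{ext}(3). So each uses exactly one segment that is not a chord, and these two segments have the same ends. They cannot both have two interior vertices, since the middle edge would have two colours.

Hence one cycle $Z^\sigma$ consists of a path on five vertices of $Z$ and a path on four other vertices. No chord of $Z^\sigma$ joins the two paths, so by the girth condition it has at most one chord. This contradicts Fact~\ref{ext}(3). Thus we are in~(I), and $z_0$ is the only dead vertex. Then $z_2$ and $z_7$ are private.

\smallskip\noindent\emph{Length $7$.}
There is no chord. If $z_i$ is $a$-blocked and its $a$-segment leaves~$K$, then Fact~\ref{ext}(3) shows that its $b$-walk is a single segment from $z_{i+1}$ to~$z_{i-1}$. So all vertices at distance $1$ or $2$ from a dead vertex are private. This gives $p\ge4$ if $d=1$, and $p=5$ if $d=2$. If $d=0$ and there is a contact, then the statement follows from Fact~\ref{walk}(2).

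We are left with $d=0$, no contact and $p\le2$. Then three consecutive vertices are blocked. A neighbour of an $a$-blocked vertex has a closed $b$-segment, so we may assume that all three are $a$-blocked. At least five vertices, and hence exactly six, have a closed $b$-segment. Let $z_0$ be the seventh. Then $z_1$ and $z_6$ are private, and $z_2,\dots,z_5$ are $a$-blocked but not $b$-blocked. At most two of the four pairs $\{z_{i-1},z_{i+1}\}$ with $2\le i\le5$ are joined by $b$-segments. So at least two of $z_2',\dots,z_5'$ have degree $3$ in $K$ and send $1/2$ to~$Z$. Thus $\ch(Z)\ge7+2+1$.
\end{proof}

\begin{fact}\label{cross}
Let $Z$ be a crossing cycle with $q$ contacts, and let $D$ be the defect cycle of a fragment $X$ met by~$Z$. Then $Z$ and $V(D)$ lie in the same component of~$R$, and $\ch(Z)\ge6+q$.
\end{fact}
\begin{proof}
Let $z_0$ be an end of the spine, with $z_1\notin X$, and switch $\sigma=z_0z_0'$ with the colour~$a$. The edge leaving $X$ at the other end of the spine gets the colour~$a$. So $Z^\sigma$, which contains $z_1z_0$, also contains the edge leaving $X$ at the tip. Thus the $b$-walk of $z_0$ from $z_1$ ends at the tip, and similarly so does the $a$-walk. Both segments at the tip therefore end on~$Z$. This proves the first assertion. It also shows that every segment from $Z$ to $Z\cup D$ lies in~$K$, except for an end on~$D$.

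Call $z\in Z$ \emph{attached} if $z'\in D$. The attached vertices are those of the spine and possibly a neighbour of the tip. Let $U$ be the set of vertices of $Z$ that are neither dead nor contacts. It suffices to prove that $|U|+p\ge6$.

Let $F_a$ be the set of unattached vertices whose $a$-segment ends on $Z\cup D$, and define $F_b$ likewise. The vertices of $F_a$ belong to $U$ and are not $a$-blocked. The sizes of $F_a$ and $F_b$ are both odd if four vertices are attached, and both even otherwise. In this proof, a \emph{walk} is a walk of an attached vertex unless stated otherwise. By~(W1), an unattached vertex of $Z$ on a $b$-walk is in~$F_b$.

Let $U_0$ be the set of unattached vertices within distance $2$ on $Z$ of an attached one. Those at distance $1$ are in $F_a\cap F_b$, so they are chord ends or private. Consider one at distance~$2$, say $z_{i+2}$ with $z_i$ attached, and suppose that it is on no $b$-walk. By~(W2), the $b$-walk of $z_{i+2}$ from $z_{i+1}$ avoids $z_{i+2}$ and stays in $K$ until it ends on~$D$. If $z_{i+2}$ were $a$-blocked or a contact, then its $a$-segment would miss this walk and would not end on~$D$. Switching it would produce a second defect cycle meeting~$D$, which is impossible. Consequently $U_0\subseteq U$, and a vertex of $U_0$ that is on no walk is a chord end or is private.

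Let $\ell=7$, so there is no chord. If three vertices are unattached, then by parity they all lie in $F_a\cap F_b$, and $|U|+p=6$. If two are unattached, then closed segments join them. Choose the end $z_0$ of the spine so that $z_1$ is unattached. Then $Z^\sigma$ contains such a segment and a spine of~$X$, while $D^\sigma$ lies in~$X$. So $Z^\sigma$ is crossing and longer than~$Z$, contrary to~(O3).

Let $\ell\ge9$, and suppose that $|U|+p\le5$. As $|U_0|\ge4$, we have $p\le1$. At least two vertices of $U_0$ are next to attached vertices, so $Z$ has a chord. Suppose that some walk contains an unattached vertex of $Z$ that is not a chord end. The first such vertex $x$ is in $F_a\cap F_b$, and hence private. Then $U=U_0$ consists of~$x$, the ends of a chord, and a vertex $y$ that is neither private nor a chord end. So $y$ is on a walk and belongs to exactly one of $F_a$ and~$F_b$, which contradicts parity.

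Therefore every vertex of $U_0$ is a chord end or is private. It follows that $p=0$ and that $U_0$ consists of the ends of two chords. If the unattached vertices form one path of~$Z$, then these chords lie on a $4$-cycle. If they form two paths, then they all belong to~$U_0$, so $Z\cup D$ spans $G$ and $n=14$. Both outcomes are impossible.
\end{proof}

Let $s$ be the number of seeds and $\tau$ the number of tree components of~$R$.

\begin{fact}\label{count}
For some $\pi\ge0$, there are $\pi$ disjoint pairs of defect cycles such that the two cycles of each pair are joined by an edge and meet no tree component of~$R$, and
\[n/2\ge5r-2\pi-\tau.\]
\end{fact}
\begin{proof}
We form the pairs so that, with an extra charge of $4$ per pair, the long cycles have average charge at least~$10$. Pair each crossing cycle with a cycle $D$ as in Fact~\ref{cross}. No $D$ is used twice, as it has four edges to its partner. Each crossing cycle can now keep $10$ and pass $1$ through each contact. By Fact~\ref{plain}, this takes care of every long plain cycle that has no contact with another long plain cycle.

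The contact graph on the remaining long plain cycles has no isolated vertex, so its vertices can be covered by disjoint stars with at least one edge each. In each star, pair the centre with one leaf. A star with $k$ leaves needs a total charge of $10k+6$.

If $k=1$, then either both cycles have charge at least~$8$, or one is a $7$-cycle with seven contacts. In the latter case the other has length at least $9$, since $n>14$, and so has charge at least~$9$.

If $k\ge2$, let the $i$th leaf have $q_i$ contacts with the centre. This leaf has charge at least $\min\{9,14-q_i\}$. The centre has charge at least~$9$, and at least $\sum_i(q_i+2)$ by Fact~\ref{walk}(2) and~(4). The total is thus at least $12k$, which suffices if $k\ge3$. For $k=2$, it is at least $27$ if both leaves have charge at least~$9$, and at least $16+12$ otherwise.

Hence $K$ has at least $10(r-s)-4\pi$ vertices of degree~$3$. A tree component contributes $-1$ to $|E(R)|-|V(R)|$. Any other component contributes half the number of vertices of degree $3$ in its $2$-core, and these $2$-cores contain~$K$. Therefore
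\[n/2-5s=|E(R)|-|V(R)|\ge5(r-s)-2\pi-\tau.\qedhere\]
\end{proof}

\subsection{Building the colouring}
We want to save one medium edge for each tree component of~$R$. The tool is the following consequence of~(F).

\begin{fact}\label{cost}
Let the edge leaving a fragment at one terminal have colour~$y$, and let the other two leaving edges have colour~$x$, where $x,y\in\{0,1,2,3\}$. Prescribe a label $t\ne y$ for the first terminal and a label $m\ne x$ for the other two. The \emph{cost} of an extension to the fragment is its number of medium edges plus the number of terminals without their prescribed label. There is an extension of cost at most $4$ if $m\notin\{t,y\}$, at most $5$ if $m=t$, and at most $6$ if $m=y$.
\end{fact}
\begin{proof}
If $m\notin\{t,y\}$, apply (F) with the three colours other than~$m$. Place the uncoloured edge at the first terminal so that $t$ is missing there, and give this edge the colour~$m$. Its other end is not a terminal, so all terminals have their prescribed labels. Only the four edges of the fragment incident with its ends can be medium. If $m=t$, first replace $t$ by a colour outside $\{m,y\}$. If $m=y$, first replace $m$ by a colour outside $\{x,y,t\}$.
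\end{proof}

Partition $V(G)$ into \emph{zones}: each tree component of $R$ is a zone, and the other components, if any, together form one more zone. A fragment $X_C$ is a \emph{link} if its tip and its spine lie in different zones. By Fact~\ref{tree}, every edge outside the links has both ends in the same zone. By Facts~\ref{frag} and~\ref{cross}, a link meets no defect cycle but its own. Hence the edges leaving it at the two ends of its spine have the same colour. No cycle of the $\pi$ pairs meets a link.

Give the colour $0$ to the uncoloured edges outside the links, placing them so that each pair accounts for at most eight medium edges. For each zone~$A$, apply a permutation $\rho_A$ of the four colours to the edges of $A$ outside the links. Finally, colour the links by Fact~\ref{cost}, prescribing the label $\rho_A(0)$ for a terminal in~$A$. The number of medium edges is at most the total cost of the links, plus $8$ for each pair, plus $5$ for each remaining defect cycle.

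As $G$ is connected, we can order the zones, starting from any one, so that each later zone has a link to an earlier one. Choose the permutations in this order, starting with the identity. If $\rho_A$ is uniformly random, then for each link between $A$ and an earlier zone, the events $m=t$ and $m=y$ both have probability $1/4$. The expected cost of this link is thus at most $19/4$. Since costs are integers, some $\rho_A$ gives the $j\ge1$ such links a total cost of at most $5j-1$. We obtain a colouring with at most
\begin{equation}\label{total}
5r-2\pi-(\text{number of zones}-1)
\end{equation}
medium edges. If $R$ is not a forest, there are $\tau+1$ zones, and Fact~\ref{count} completes the proof.

\subsection{The last medium edge}
Assume now that $R$ is a forest. Then all defect cycles are seeds, and \eqref{total} is at most $n/2+1$. By our choice, $R$ is a forest for every optimal colouring and every choice of the associated $5$-cycles.

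We first show that some seed is plain. Suppose not, and contract every $X_C$ to obtain a connected bridgeless cubic graph~$H$. Call the uncontracted vertices \emph{ordinary}. A \emph{fault} of a cycle of $H$ is a contracted vertex at which the cycle uses the edge leaving the tip. As $R$ is a forest, every cycle has a fault.

Some cycle of $H$ does not have exactly one ordinary vertex. Indeed, any two ordinary vertices lie on a common cycle. If there is just one ordinary vertex~$w$, then $H$ has at least four vertices because $n>10$, so $H-w$ contains a cycle. Among these cycles choose $\Gamma$ with the fewest faults, and move the tips of the fragments on $\Gamma$ so that it has none.

Then $\Gamma$ is the only cycle without a fault. Any other would meet~$\Gamma$, and would contain a path that meets $\Gamma$ exactly in its two ends, both ordinary. This path forms two cycles with the arcs of~$\Gamma$. Their original numbers of faults are positive and sum to that of~$\Gamma$, contrary to the choice of~$\Gamma$.

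At each contracted vertex, detach the edge leaving the tip and merge the other two edges. The result has maximum degree at most $3$ and a single cycle, which is either a vertexless circle or has at least two vertices. It is thus $3$-edge-colourable. Using~(F), we obtain a colouring of $G$ whose $r$ defect cycles are all inner. It is optimal, and with the new tips $R$ contains a cycle, a contradiction.

So let $C=v_0\dots v_4$ be a plain $5$-cycle, lying in a tree~$T$, with the notation of Fact~\ref{tree}. Write its $b$-segment at $v_0$ as $S=v_0x_1\dots x_kw_2v_2$. Here $k$ is odd, and $k\ge3$ because $C$ is plain. Let $T_i$ be the component of $T-E(S)$ containing~$x_i$. The $a$-segment $\sigma$ at $v_0$ is open, and ends in $T_1$ on a seed~$D$.

Switching $\sigma$ gives another optimal colouring, by Fact~\ref{ext}. Fact~\ref{tree} applies to $C^\sigma=v_0v_1w_1w_4v_4$, whose neighbours are joined by the edges $v_3v_2$ and $v_2w_2$. It shows that a segment coloured $a,b$ now joins $v_0$ to~$w_4$. From one end this segment follows $v_0x_1x_2$ into~$T_2$, and from the other it follows $w_4w_2x_k$ into~$T_k$. In the original colouring, both continuations reach a seed. This seed must be~$D$, as the others are unchanged. Thus $D$ has type $a$ and meets $T_1$, $T_2$ and~$T_k$.

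The seed $D$ is not a $9$-cycle, for then its spine would join two of these subtrees while avoiding~$S$. Suppose that $D$ is plain. By Fact~\ref{tree}, its five neighbours lie on a path $W$ of $T$ that starts at the neighbour $u$ of the end of~$\sigma$, with edges coloured $b,a,b$. This path contains $x_1x_2x_3$. The path of $T$ from $u$ to $x_1$ lies in both $W$ and~$\sigma$, and $\sigma$ has no edge coloured~$b$, so $u=x_1$. But $x_2x_3$ is coloured~$c$, a contradiction.

Hence $D$ is an inner $5$-cycle. Its spine is coloured $b,c$ and meets two of the three subtrees, so it is a subpath of~$S$. Either the spine is $x_1\dots x_4$, or $k=5$ and it is $x_2\dots x_5$. In both cases the tip lies in the third subtree, so $X_D$ is not a link.

The second case reduces to the first. Exchange $b$ and $c$ along $v_0x_1\dots x_5w_2$. Then transport the colouring of the subgraph induced by $V(C)\cup\{w_1,w_2,w_4\}$ by its automorphism $(v_0\,w_2)(v_1\,w_4)(v_2\,v_4)$. The new colouring is optimal, $D$ is still a defect cycle, and its spine starts next to the image of~$v_0$.

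So let the spine be $x_1\dots x_4$. Build the colouring counted by~\eqref{total} with $T$ as the first zone, colouring $C$ so that $v_0$ has label~$b$. Recolour $X_D$ by the first case of Fact~\ref{cost}, with $(x,y,m,t)=(c,a,b,0)$. The edge $v_0x_1$ is now poor, so $C$ accounts for at most four medium edges. The fragment $X_D$ accounts for at most five, including $x_4x_5$. This is one fewer than the ten counted in~\eqref{total}. Hence $G$ has a $4$-edge-colouring with at most $n/2$ medium edges, and Theorem~\ref{main} is proved.\qed

\section{Further work}
Our extremal graphs have many $2$-edge-cuts, so the constant may be smaller under higher connectivity. The argument of Subsection~\ref{lower} shows that every fragment contains at least four medium edges. Otherwise it would have three label classes, each with a boundary of size $2$ and hence each a single terminal. Replacing every vertex of a $3$-edge-connected cubic graph by a fragment therefore shows that the best asymptotic constant for $3$-edge-connected graphs lies between $4/9$ and $1/2$. We do not know its value. The corresponding constant for five colours also remains to be determined.

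\end{document}
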